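\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cupp}{\mathbin{\smallsmile}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title[Deformed Cohomology by Matching Inversions]{Deformed Cohomology of Flag Varieties by Matching Inversions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of O.~Pechenik and D.~Searles that their two-parameter deformation of $H^\star(G/P)$ is well-defined. This covers the Belkale-Kumar product. We differentiate a product of subgroups of $G \times G$ and select one nonzero term of a determinant. That term pairs off inversions so that the required divisibility holds one factor at a time.
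\end{abstract}

\maketitle

\section{Introduction}
The product that P.~Belkale and S.~Kumar \cite{belkale.kumar} placed on the cohomology of a generalized flag variety in 2006 governs the Horn problem in arbitrary Lie type. It indexes a system of inequalities for the eigencone, none of which can be omitted, by a theorem of N.~Ressayre \cite{ressayre}. In 2014, O.~Pechenik and D.~Searles \cite{pechenik.searles} embedded this product in a two-parameter family.

Each of these products rescales the Schubert structure constants by a ratio of monomials, and the difficulty is to show that the denominator cancels. This paper proves the cancellation by assigning to each factor of the denominator its own factor of the numerator.

Throughout, $G$ is a connected reductive group over $\C$, with opposite Borel subgroups $B$ and $B_-$, maximal torus $T = B \cap B_-$ and Weyl group $W$. We fix a representative in $G$ of each element of $W$. The \emph{inversion set} $\Inv(w)$ consists of the positive roots that $w$ makes negative; its size is the length $l(w)$. Given a parabolic subgroup $P \supseteq B$, write $W^P$ for the set of shortest representatives of the cosets in $W/W_P$. To $w \in W^P$ belong the Schubert varieties
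\[ X_w = \overline{B_-wP/P} \qquad \text{and} \qquad X^w = \overline{BwP/P}, \]
of codimension $l(w)$ and dimension $l(w)$, respectively. The classes $\sigma_w$ of the $X_w$ are a basis of $H^\star(G/P)$. In the expansion
\[ \sigma_u \cupp \sigma_v = \sum_w c_{u,v}^w \sigma_w, \]
the coefficient $c_{u,v}^w$ is the intersection number of $X_u$, $X_v$ and $X^w$.

The letter $\alpha$ always ranges over the simple roots that are not roots of the Levi subgroup of $P$. Each $\alpha$ carries a variable $t_\alpha$ and a real parameter $s_\alpha > 0$. With $n_{\alpha\beta}$ the coefficient of $\alpha$ in the positive root $\beta$, put
\[ t^\beta = \prod_\alpha t_\alpha^{n_{\alpha\beta}^{s_\alpha}} \qquad \text{and} \qquad F_w = F_w(t,s) = \prod_{\beta \in \Inv(w)} t^\beta. \]
The \emph{Pechenik-Searles product} is
\begin{equation}\label{eq:product}
\sigma_u \star_{t,s} \sigma_v = \sum_w \frac{F_w}{F_uF_v}\, c_{u,v}^w \sigma_w.
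\end{equation}
Monomials here have real exponents, and one \emph{divides} another if their ratio has no negative exponent. The product is \emph{well-defined} if no negative exponent occurs in \eqref{eq:product}, so that any of the $t_\alpha$ may be set to $0$.

\begin{theorem}[{\cite[Theorem~1]{pechenik.searles}}]\label{thm:main}
For all $G$, $P$ and $s$, if $c_{u,v}^w \neq 0$, then $F_uF_v$ divides $F_w$. Thus $\star_{t,s}$ is well-defined. It is moreover commutative and associative.
\end{theorem}

\begin{corollary}[\cite{belkale.kumar,evens.graham}]\label{cor:bk}
The structure constants of the Belkale-Kumar product $\odot_t$ are polynomials in the $t_\alpha$.
\end{corollary}
\begin{proof}
Take every $s_\alpha = 1$, in which case \eqref{eq:product} defines $\odot_t$.
\end{proof}

The first proof of Corollary~\ref{cor:bk}, by P.~Belkale--S.~Kumar \cite{belkale.kumar}, rests on geometric invariant theory. S.~Evens--W.~Graham \cite{evens.graham} obtained it from relative Lie algebra cohomology, and N.~Ressayre \cite{ressayre:distributions} constructed $\odot_0$ from a filtered de~Rham complex and Kostant's harmonic forms. The simplest earlier proof that we know is that of O.~Pechenik--D.~Searles \cite{pechenik.searles}, which builds on work of K.~Purbhoo \cite{purbhoo}. It passes from $G/P$ to $G/B$, decomposes a tangent space by Kleiman's transversality theorem \cite{kleiman}, and counts dimensions to get an inequality for each filter of the root poset. The inequalities are then dualized and summed along chains of filters to compare exponents.

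Our proof stays on $G/P$. Sard's theorem, applied to a multiplication map, replaces Kleiman's theorem and the tangent spaces to Schubert varieties. One term of a determinant replaces the dimension count, the filter inequalities and their summation. Of Schubert geometry we need only the Bruhat decomposition and the fact that varieties with nonzero intersection number must meet.

Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:limit} notes that the same argument handles the limit $s \to 0$, and gives an example.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}
If negative exponents are allowed, then $\sigma_w \mapsto F_w\sigma_w$ is an invertible linear map that carries $\cupp$ to $\star_{t,s}$. Hence $\star_{t,s}$ is commutative and associative, and only the divisibility remains.

The linear map \eqref{eq:linear} below is not new. In its tangent space form, it underlies the determinant of \cite{belkale.kumar} and the criterion of \cite[Corollary~2.6]{purbhoo}, and a matrix of the same kind, with the same pattern of zeros, appears in \cite[\S 6]{francone.ressayre}. Our use of Sard's theorem is modeled on the use of generic smoothness in \cite{kleiman}.

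For $w \in W^P$, set $B_w = w^{-1}B_-w$ and $B^w = w^{-1}Bw$. We denote Lie algebras by the corresponding Fraktur letters, and choose a root vector $e_\beta \in \fg$ for each root $\beta$. For $u,v,w \in W^P$, consider the multiplication map
\[
m_{u,v}^w \colon B_u \times B_v \times P \times P \times B^w \to G \times G, \qquad (x,y,p,q,b) \mapsto (xpb,\, yqb).
\]

\begin{claim}\label{claim:matching}
Unless the image of $m_{u,v}^w$ has measure zero, there is an injection
\[ \pi \colon \Inv(u) \sqcup \Inv(v) \to \Inv(w) \]
such that $t^\beta$ divides $t^{\pi(\beta)}$ for every $\beta$. (A root inverted by both $u$ and $v$ occurs twice in the domain.)
\end{claim}
\begin{proof}
By Sard's theorem \cite{sard}, a smooth map whose differential is nowhere surjective has image of measure zero. So the differential of $m_{u,v}^w$ is surjective at some point $(x,y,p,q,b)$. Translating on the left by $(x,y)^{-1}$ and on the right by $(b,b)^{-1}$, we may take $x=y=b=1$. After right translation to the identity, the image of the differential is the sum of $(\fb_u + \fp) \oplus (\fb_v + \fp)$ and $\{(\Ad_p Z, \Ad_q Z) : Z \in \fb^w\}$. Therefore $Z \mapsto (\Ad_p Z, \Ad_q Z)$ induces a surjection
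\begin{equation}\label{eq:linear}
\frac{\fb^w}{\fb^w \cap \fp} \longrightarrow \frac{\fg}{\fb_u + \fp} \oplus \frac{\fg}{\fb_v + \fp}.
\end{equation}

Elements of $W^P$ invert no positive root of the Levi subgroup. Hence the three quotients in \eqref{eq:linear} have bases $\{e_{-\beta}\}$, with $\beta$ running over $\Inv(w)$, $\Inv(u)$ and $\Inv(v)$, respectively. The matrix entry in row $\beta$ and column $\gamma$ is the coefficient of $e_{-\beta}$ in $\Ad_p e_{-\gamma}$ or in $\Ad_q e_{-\gamma}$. No root of $\fp$ has negative $\alpha$-coefficient, so the connected group $P$ never lowers the $\alpha$-coefficient of a weight. A nonzero entry thus forces $n_{\alpha\beta} \leq n_{\alpha\gamma}$ for all $\alpha$, and then $t^\beta$ divides $t^\gamma$.

By surjectivity, some minor using all the rows is nonzero. Any nonzero term in its expansion is a product of entries in positions $(\beta, \pi(\beta))$ for an injection $\pi$, as required.
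\end{proof}

Now suppose $c_{u,v}^w \neq 0$, so that $l(w) = l(u) + l(v)$. Let $g, h \in G$ be arbitrary. Translation preserves cohomology classes, so $g^{-1}X_u$, $h^{-1}X_v$ and $X^w$ have a common point. Write this point as $bw'P$ with $b \in B$. Then
\[ gbw' \in B_-u'P \qquad \text{and} \qquad hbw' \in B_-v'P, \]
where $u', v', w' \in W^P$ index Bruhat cells of $X_u$, $X_v$, $X^w$. It follows that $(u'^{-1}gw',\, v'^{-1}hw')$ is a value of $m_{u',v'}^{w'}$, the last argument being $w'^{-1}b^{-1}w'$.

Thus $G \times G$ is covered by finitely many translates of the images of these maps $m_{u',v'}^{w'}$, and Claim~\ref{claim:matching} applies to at least one such triple $(u',v',w')$. Its injection $\pi$ gives the middle inequality in
\[ l(u) + l(v) \leq l(u') + l(v') \leq l(w') \leq l(w). \]
The two ends are equal, so all three cells are the open ones. That is, $(u',v',w') = (u,v,w)$, and $\pi$ is a bijection. Hence
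\[ \frac{F_w}{F_uF_v} = \prod_{\beta \in \Inv(u) \sqcup \Inv(v)} \frac{t^{\pi(\beta)}}{t^\beta}, \]
and no factor on the right has a negative exponent. \qed

\section{The limit $s \to 0$}
\label{sec:limit}
The limit $\star_t$ of $\star_{t,s}$ as $s \to 0$ is treated in \cite[Theorem~4]{pechenik.searles} by projecting to maximal parabolic quotients. The bijection $\pi$ does not depend on $s$, so it covers this product too.

\begin{corollary}
Theorem~\ref{thm:main} remains true if each exponent $n_{\alpha\beta}^{s_\alpha}$ is replaced by $f_\alpha(n_{\alpha\beta})$, for any weakly increasing functions $f_\alpha \colon \Z_{\geq 0} \to \R_{\geq 0}$. In particular, it holds for $\star_t$.
\end{corollary}
\begin{proof}
Section~\ref{sec:proof} uses no property of $n \mapsto n^{s_\alpha}$ except that it is weakly increasing. For $\star_t$, take $f_\alpha(n) = \min(n,1)$.
\end{proof}

\begin{remark}
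When $P = B$, we have $\beta \leq \pi(\beta)$ in the root poset. By Hall's marriage theorem \cite{hall}, an injection with this property exists if and only if
\[ |\Inv(u) \cap \mathcal{J}| + |\Inv(v) \cap \mathcal{J}| \leq |\Inv(w) \cap \mathcal{J}| \]
for every filter $\mathcal{J}$. These are the inequalities of \cite{purbhoo} that are used in \cite{pechenik.searles}. The existence of $\pi$ is therefore a reformulation of Purbhoo's vanishing criterion. Its advantage is that it can be read directly from \eqref{eq:linear} and gives Theorem~\ref{thm:main} at once.
\end{remark}

\begin{example}
Take $G = \SO_5(\C)$, with short simple root $\alpha$, long simple root $\delta$ and simple reflections $r_\alpha$, $r_\delta$. If the Levi subgroup of $P$ has roots $\pm\delta$, then $G/P \cong \mathbb{P}^3$. For $u = v = r_\alpha$ and $w = r_\delta r_\alpha$, we have $c_{u,v}^w = 1$ and
\[ \Inv(u) = \Inv(v) = \{\alpha\}, \qquad \Inv(w) = \{\alpha,\, \delta + 2\alpha\}. \]
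The bijection $\pi$ fixes one copy of $\alpha$ and raises the other to $\delta + 2\alpha$. Accordingly, $\sigma_u \star_{t,s} \sigma_v = t_\alpha^{2^{s_\alpha} - 1}\sigma_w$. \qed
\end{example}

\begin{thebibliography}{9999999999}
\bibitem[BeKu06]{belkale.kumar} P.~Belkale and S.~Kumar, \emph{Eigenvalue problem and a new product in cohomology of flag varieties}, Invent. Math. {\bf 166} (2006), 185--228.
\bibitem[EvGr13]{evens.graham} S.~Evens and W.~Graham, \emph{The Belkale-Kumar cup product and relative Lie algebra cohomology}, Int. Math. Res. Not. (2013), 1901--1933.
\bibitem[FrRe23]{francone.ressayre} L.~Francone and N.~Ressayre, \emph{Intersection multiplicity one for the Belkale-Kumar product in $G/B$}, arXiv:2312.02574 (2023).
\bibitem[Ha35]{hall} P.~Hall, \emph{On representatives of subsets}, J. London Math. Soc. {\bf 10} (1935), 26--30.
\bibitem[Kl74]{kleiman} S.~Kleiman, \emph{The transversality of a general translate}, Compos. Math. {\bf 28} (1974), 287--297.
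\bibitem[PeSe14]{pechenik.searles} O.~Pechenik and D.~Searles, \emph{Deformed cohomology of flag varieties}, arXiv:1410.8070 (2014).
\bibitem[Pu06]{purbhoo} K.~Purbhoo, \emph{Vanishing and non-vanishing criteria in Schubert calculus}, Int. Math. Res. Not. (2006), 1--38.
\bibitem[Re10]{ressayre} N.~Ressayre, \emph{Geometric invariant theory and the generalized eigenvalue problem}, Invent. Math. {\bf 180} (2010), 389--441.
\bibitem[Re17]{ressayre:distributions} N.~Ressayre, \emph{Distributions on homogeneous spaces and applications}, arXiv:1709.09406 (2017).
\bibitem[Sa42]{sard} A.~Sard, \emph{The measure of the critical values of differentiable maps}, Bull. Amer. Math. Soc. {\bf 48} (1942), 883--890.
\end{thebibliography}
\end{document}
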